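\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\title{Irreducible Ramanujan cube complexes and higher rank graphs of all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $k\geq2$ and all $d_1,\dots,d_k\geq3$ we obtain infinitely many irreducible Ramanujan cube complexes covered by the product of the regular trees of valencies $d_1,\dots,d_k$. The earlier families are arithmetic and need every $d_j-1$ to be a prime power. Our complexes satisfy the optimal spectral bound on cubes of every dimension, and their fundamental groups are not residually finite. They give aperiodic Ramanujan $k$-graphs with arbitrary degrees. For equal degrees we also construct aperiodic Ramanujan $k$-graphs in which each colour is connected.
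\end{abstract}

\maketitle

\section{Introduction}

Higher rank graphs were introduced by Kumjian and Pask \cite{KP}. Larsen and Vdovina \cite{LV} attached a $k$-graph $\Lambda(\X)$ to a cube complex $\X$ covered by a product of $k$ regular trees, and defined Ramanujan $k$-graphs by an optimal bound on the spectra of the coordinate matrices. They proved that for each $k\geq2$ there is an infinite family of these \cite[Theorem 5.9]{LV}. The family comes from the irreducible lattices of Rungtanapirom, Stix and Vdovina \cite{RSV}. All its degrees equal $q+1$, where $q$ is a prime power larger than $k$.

The underlying problem is due to Jordan and Livn\'e \cite{JL}. Their Ramanujan condition bounds the adjacency operators on cubes of all dimensions, not only on vertices. Products of Ramanujan graphs satisfy it, so they ask for \emph{irreducible} examples, that is, complexes with no finite cover which is a product. Using Hilbert modular forms they found infinite families whenever each $d_j-1$ is a prime power, see also \cite{Liv}. The later constructions known to us, for instance \cite{RSV,MY,BGV,AIRT}, are also arithmetic and have the same restriction. For graphs the restriction was removed by Marcus, Spielman and Srivastava \cite{MSS} in the bipartite case and by Huang, McKenzie and Yau \cite{HMY} in the non-bipartite case, see also \cite{OAI}. Our main result removes it in every dimension. The terminology is recalled in Section~\ref{sec:prelim}.

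\begin{theorem}\label{thm:A}
Let $k\geq2$ and $d_1,\dots,d_k\geq3$. For all sufficiently large even $n_1,\dots,n_k$ there is a $(d_1,\dots,d_k)$-regular cube complex $\X$ with $n_1\cdots n_k$ vertices such that:
\begin{enumerate}
\item[(a)] $\X$ is Ramanujan in the sense of Jordan and Livn\'e, and each component of each graph $\Gr_{j,I}(\X)$ has at least $n_j$ vertices;
\item[(b)] $\X$ is irreducible;
\item[(c)] $\pi_1(\X)$ is not residually finite;
\item[(d)] $\Lambda(\X)$ is a strongly connected, aperiodic Ramanujan $k$-graph of degrees $d_1,\dots,d_k$.
\end{enumerate}
Moreover, $\X$ has a cover of degree $2^k$ which has parities and satisfies \textup{(a)--(d)}.
\end{theorem}

Since all the components in (a) grow, the Alon--Boppana theorem shows that the bound $2\sqrt{d_j-1}$ cannot be lowered for any of the operators involved. By (c) the lattices are not linear, hence not arithmetic. Part (c) also shows that the optimal spectral gap is compatible with the failure of residual finiteness, compare \cite[Remark 5.6]{LV}.

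The $1$-skeleton of $\X$ is a Cartesian product of graphs, each with a bounded number of double edges, and irreducibility comes from the way the squares are attached. In particular the trivial eigenvalue $d_j$ has multiplicity larger than one, which the definitions of Ramanujan complexes in \cite{JL,LV} allow. One may also ask that it be simple. We achieve this for $k$-graphs with equal degrees, which is the setting of \cite[Theorem 5.9]{LV}.

\begin{theorem}\label{thm:B}
Let $k\geq2$ and $d\geq3$. For every sufficiently large even $n$ there is a strongly connected, aperiodic $k$-graph with $n$ vertices whose coordinate matrices are symmetric, have $d$ as a simple eigenvalue, and have all other eigenvalues in $(-2\sqrt{d-1},2\sqrt{d-1})$.
\end{theorem}

We do not obtain connected colours in Theorem~\ref{thm:A}, see Remark~\ref{rem:open}, and our constructions are not explicit.

We explain the method. Twisting a few squares of a product complex makes it irreducible. On its own this destroys the Ramanujan property, because some hyperplane becomes a connected double cover whose sheets are joined by very few edges. We therefore twist along entire Ramanujan double covers. For $k\geq3$ two such covers meet, and their fibre product must be Ramanujan too. So we need a Ramanujan graph with a Ramanujan $(\mathbb Z/2)^2$-cover, and both must remain Ramanujan when double edges are inserted. The interlacing theorems of \cite{MSS,HPS} do not cover this group. We obtain the covers from the Tracy--Widom laws of \cite{HMY} and of Sodin \cite{Sod} by a pigeonhole argument. The main technical step, Lemma~\ref{lem:stable}, shows that a gap of order $n^{-2/3}$ at the edge of the spectrum already gives the required stability.

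Several ideas are borrowed. The use of signings for double covers follows \cite{BL}. The Green's function recursion, and resampling at the boundary of a vertex set, are standard tools from \cite{BHY,HMY}. Detecting irreducibility by infinite holonomy, and using centralisers to disprove residual finiteness, go back to \cite{Wise,BM}. The view of square complexes as automata is from \cite{GM}.

The paper is organised as follows. Section~\ref{sec:prelim} contains definitions and the two probabilistic theorems that we quote. In Section~\ref{sec:graphs} we construct the graphs, and in Section~\ref{sec:complexes} the complexes. Section~\ref{sec:applications} gives the applications to $k$-graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and signings}
Graphs may have multiple edges. A \emph{digon} is a pair of parallel edges. A $d$-regular graph is \emph{Ramanujan} if every eigenvalue $\lambda\neq\pm d$ of its adjacency matrix $A$ satisfies $|\lambda|\leq2\sqrt{d-1}$. A \emph{signing} is a map $s$ from the edges to $\{\pm1\}$, and $A_s(u,v)$ is the sum of the signs of the edges between $u$ and $v$.

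A map $c$ from the edges to $\F_2^r$ defines a cover in which an edge $e=uv$ lifts to edges from $(u,b)$ to $(v,b+c(e))$, for $b\in\F_2^r$. By Fourier transform in $b$, the spectrum of this cover is the union of the spectra of the matrices $A_s$ with $s=(-1)^{\ell\circ c}$, where $\ell$ runs over the linear forms on $\F_2^r$.

\subsection{Complexes covered by products of trees}\label{subsec:complexes}
Consider a finite connected cube complex $\X$ with edges coloured by $1,\dots,k$, so that in each cube two edges have the same colour exactly when they are parallel. It is \emph{$(d_1,\dots,d_k)$-regular} if each vertex meets $d_j$ edges of colour $j$, and every set of edges of distinct colours at a vertex is the corner of exactly one cube. Equivalently, its universal cover is a product $T_1\times\dots\times T_k$ of trees of valencies $d_1,\dots,d_k$ and the deck group preserves the factors \cite[\S1.1]{JL}. The complex has \emph{parities} if its vertices can be labelled by $\F_2^k$ so that an edge of colour $j$ changes exactly the $j$th coordinate.

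An \emph{$I$-cube} is a cube whose set of colours is $I$. For $j\notin I$ let $\Gr_{j,I}(\X)$ be the $d_j$-regular graph whose vertices are the $I$-cubes, with each $(I\cup\{j\})$-cube as an edge between its two $I$-faces.

\begin{definition}[See \cite{JL}]
The complex $\X$ is \emph{Ramanujan} if all the graphs $\Gr_{j,I}(\X)$ are Ramanujan. It is \emph{irreducible} if no finite cover splits as a product along a partition of the colours into two nonempty sets.
\end{definition}

In \cite{JL} these graphs are introduced for complexes with parities, which is why Theorem~\ref{thm:A} includes that case. The definition of Ramanujan complex in \cite{LV} uses only $I=\emptyset$.

Paths $h$ and $p$ of two different colours starting at a vertex $x$ span a unique rectangle. We say that the side opposite to $p$ is obtained by \emph{sliding $p$ along $h$}. If $h$ is closed, sliding permutes the paths of colour $j$ from $x$, for each colour $j$ other than that of $h$. This permutation is the \emph{holonomy} of $h$ in colour $j$. It describes the action on $T_j$ of the deck transformation defined by $h$.

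\subsection{Higher rank graphs}
A $k$-graph is a countable category $\Lambda$ with a degree functor to $\N^k$ having unique factorisation. Its coordinate matrix $M_j$ counts the morphisms of degree $e_j$ between pairs of vertices. Suppose that each $M_j$ is symmetric with row sums $d_j$. We call $\Lambda$ \emph{Ramanujan of degrees $d_1,\dots,d_k$} if every eigenvalue $\lambda\neq\pm d_j$ of $M_j$ satisfies $|\lambda|\leq2\sqrt{d_j-1}$.

By \cite[Theorem 1.2]{LV}, see also \cite{HRSW}, a finite $k$-coloured directed graph is the skeleton of a $k$-graph once we have a map $\phi$ on its bicoloured paths of length two such that:
\begin{enumerate}
\item[(F1)] $\phi$ is an involution that keeps the endpoints and reverses the order of the colours;
\item[(F2)] on a path of length three with distinct colours, $\phi_{12}\phi_{23}\phi_{12}=\phi_{23}\phi_{12}\phi_{23}$, where subscripts give the positions on which $\phi$ acts.
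\end{enumerate}
The $k$-graph $\Lambda(\X)$ of \cite[Theorem 1.3]{LV} has the oriented edges of $\X$ as its skeleton, with $\phi$ given by the squares. Thus $M_j$ is the adjacency matrix of $\Gr_{j,\emptyset}(\X)$.

A row-finite $k$-graph without sources is \emph{aperiodic} if and only if for each vertex $v$ and all $p\neq p'$ in $\N^k$ there is an infinite path $\omega$ based at $v$ whose shifts $\sigma^p\omega$ and $\sigma^{p'}\omega$ differ \cite{RoS}.

\subsection{Random regular graphs}\label{subsec:random}
Fix $d\geq3$, and put $q=d-1$ and $\rho=2\sqrt q$. Let $X$ be a uniformly random simple $d$-regular graph on $n$ vertices, with $n\to\infty$ even. Let $A$ be its adjacency matrix and $s$ a uniformly random signing. Eigenvalues are listed in decreasing order.

The GOE Tracy--Widom distribution function $F_1$ is continuous, and $\tau:=F_1(0)=0.8319\ldots$, see \cite{Bor,HMY}. The only numerical fact that we use is
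\begin{equation}\label{eq:tau}
\tau^2>4(1-\tau),
\end{equation}
which holds as soon as $\tau\geq0.83$.

\begin{theorem}\label{thm:TW}
There are constants $c,c'>0$, depending only on $d$, with the following properties.
\begin{enumerate}
\item[(a)] \textup{(Sodin \cite{Sod}.)} Each of $cn^{2/3}(\lambda_1(A_s)-\rho)$ and $cn^{2/3}(-\lambda_n(A_s)-\rho)$ converges in distribution to $F_1$.
\item[(b)] \textup{(Huang, McKenzie and Yau \cite[Theorem 1.2, Corollary 1.3]{HMY}.)} Each of $c'n^{2/3}(\lambda_2(A)-\rho)$ and $c'n^{2/3}(-\lambda_n(A)-\rho)$ converges in distribution to $F_1$. The probability that both are at most $0$ tends to $\tau^2\approx0.69$.
\end{enumerate}
\end{theorem}

\section{Construction of Ramanujan graphs with digons}\label{sec:graphs}

This section proves the following result. We keep the notation of Subsection~\ref{subsec:random}.

\begin{proposition}\label{prop:graphs}
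Let $d\geq3$ and $t\geq1$. For every sufficiently large even $N$ there are a $d$-regular graph $Y$ on $N$ vertices and signings $s_+,s_-$ of $Y$ such that:
\begin{enumerate}
\item[(i)] $Y$ has no loops, its multiple edges form $dt$ vertex-disjoint digons, and it stays connected when the edges of the digons are removed;
\item[(ii)] $d$ is a simple eigenvalue of $Y$, and all other eigenvalues lie in $(-\rho,\rho)$;
\item[(iii)] if a signing $s$ agrees outside the digons with $s_+$, with $s_-$ or with $s_+s_-$, then $\|A_s\|<\rho$.
\end{enumerate}
\end{proposition}

\subsection{Schur complements}
For a symmetric matrix $H$ and a set of indices $U$, let $H_U$ and $H^U$ be the principal submatrices on $U$ and on its complement. Let $H/H_U$ be the Schur complement, and $\nu(H)$ the number of negative eigenvalues. Block inversion and additivity of inertia give the following fact. If $G=H^{-1}$ and $G_U$ is positive definite, then $H^U$ is invertible and
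\begin{equation}\label{eq:schur}
(H^U)^{-1}=G/G_U,\qquad \nu(H^U)=\nu(H).
\end{equation}

For positive definite matrices depending on $n$, write $P\approx Q$ if $(1-o(1))Q\leq P\leq(1+o(1))Q$. This relation passes to principal submatrices. It also passes to Schur complements, since the quadratic form of $P/P_U$ is the minimum of that of $P$ over the coordinates in $U$.

\subsection{The Green's function at the edge of the spectrum}
Fix $\varepsilon>0$ and $m\geq1$. Let $B$ be one of the four matrices $\pm A,\pm A_s$, and put $H=\rho-B$. Let $\mathcal G(B)$ be the event that all eigenvalues of $B$ are at most $\rho-\varepsilon n^{-2/3}$, except for one eigenvalue $d$ when $B=A$.

Let $W=(w_1,\dots,w_m)$ be an independent uniformly random tuple of distinct vertices, and $\partial W$ the set of their neighbours. Write $N(v)$ for the set of neighbours of $v$, and $S_v=\{v\}\cup N(v)$. Call $W$ \emph{separated} if the sets $S_{w_i}$ are disjoint. This has probability $1-o(1)$. It is equivalent to $X-W$ having $dm$ vertices of degree $d-1$. When $H^W$ is invertible, put
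\[
M_W=\big((H^W)^{-1}\big)_{\partial W}.
\]

\begin{lemma}\label{lem:stable}
Let $\delta>0$. Outside a subset of $\mathcal G(B)$ of probability $o(1)$, the following holds on $\mathcal G(B)$: the tuple $W$ is separated, $H^W$ is invertible, $\nu(H^W)=\nu(H)$, and $\|M_W-q^{-1/2}I\|\leq\delta$.
\end{lemma}

\begin{proof}
We work on $\mathcal G(B)$, and ``with high probability'' means outside a subset of it of probability $o(1)$. Let $G=H^{-1}$. If $B\neq A$, put $\widetilde G=G$. If $B=A$, obtain $\widetilde G$ from $G$ by changing the eigenvalue on the constant vectors to $1$. In both cases the entries of $G-\widetilde G$ are $O(1/n)$, and
\[
(2d)^{-1}I\leq\widetilde G\leq\varepsilon^{-1}n^{2/3}I .
\]
Hence, uniformly over sets $U$ of bounded size, $G_U$ is positive definite and $G_U\approx\widetilde G_U$. So \eqref{eq:schur} applies to all such sets, which gives the assertions on invertibility and on $\nu$. It also shows that $M_v=((H^{\{v\}})^{-1})_{N(v)}$ is the Schur complement of $G_{vv}$ in $G_{S_v}$, and is positive definite.

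\smallskip
\noindent\emph{Step 1: distinct vertices of $W$ decouple.}
Let $\Pi_v$ be the coordinate projection onto $S_v$, and $P_v$ the orthogonal projection onto the range of $\widetilde G^{1/2}\Pi_v$. Since $(\widetilde G_{S_v})^{-1}\leq2dI$, we have $P_v\leq2d\,\widetilde G^{1/2}\Pi_v\widetilde G^{1/2}$. Therefore $\sum_vP_v\leq2d(d+1)\widetilde G$, and
\[
\sum_{v,w}\|P_vP_w\|^2\leq\sum_{v,w}\tr(P_vP_w)\leq2d(d+1)^2\varepsilon^{-1}n^{5/3}=o(n^2).
\]
So with high probability $\|P_{w_i}P_{w_j}\|=o(1)$ for all $i\neq j$. Now $\widetilde G_{W\cup\partial W}$ is the Gram matrix of $m$ families of vectors whose spans are asymptotically orthogonal. It follows that $G_{W\cup\partial W}\approx\bigoplus_iG_{S_{w_i}}$. Taking Schur complements, we get with high probability
\begin{equation}\label{eq:block}
M_W\approx M_{w_1}\oplus\dots\oplus M_{w_m}.
\end{equation}
This holds for every fixed $m$.

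\smallskip
\noindent\emph{Step 2: most matrices $M_v$ are almost diagonal.}
In this step $m$ is arbitrary. Fix $\eta>0$. Call a pair of distinct indices $a,b$ of a positive definite matrix $M$ \emph{$\eta$-correlated} if $|M_{ab}|>\eta(M_{aa}M_{bb})^{1/2}$. Let $\mathcal E$ be the event that $W$ is separated and that $M_W$ exists, is positive definite, and has at most $m\binom d2$ pairs that are $\eta$-correlated. By \eqref{eq:block} it holds with high probability.

The event $\mathcal E$ and the matrix $M_W$ depend only on $W$ and on the signed graph $X-W$. Condition on these data, but not on $\mathcal G(B)$, and suppose that $\mathcal E$ holds. All distributions of $\partial W$ among $w_1,\dots,w_m$ in sets of size $d$ are equally likely, so $N(w_1)$ is a uniformly random $d$-subset of $\partial W$. It contains an $\eta$-correlated pair of $M_W$ with probability at most $m\binom d2^2/\binom{dm}2=O(1/m)$. Using \eqref{eq:block} again,
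\[
\limsup_{n\to\infty}\PP\big(\mathcal G(B)\text{ holds and }M_{w_1}\text{ has a $2\eta$-correlated pair}\big)=O(1/m).
\]
The left side does not depend on $m$, so it is zero. As $\eta$ is arbitrary, Markov's inequality shows that with high probability all but $o(n)$ vertices $v$ satisfy
\begin{equation}\label{eq:diag}
M_v\approx\operatorname{diag}\big(y(a,v)\big)_{a\in N(v)},\qquad\text{where } y(a,v):=(M_v)_{aa}>0,
\end{equation}
with an error uniform in $v$. Call these vertices \emph{typical}.

\smallskip
\noindent\emph{Step 3: the diagonal entries.}
Let $v$ be typical and let $b=(B_{va})_{a\in N(v)}$, a vector of signs. Since $\rho-\langle M_vb,b\rangle=G_{vv}^{-1}>0$, relation \eqref{eq:diag} gives $\sum_ay(a,v)\leq\rho+o(1)$.

Let $w\in N(v)$, and let $b'$ be $b$ with the coordinate $w$ removed. Block inversion of $H^{\{w\}}$ at $v$ gives $y(v,w)^{-1}=\rho-\langle M'b',b'\rangle$, where $M'$ is the restriction of $(H^{\{v,w\}})^{-1}$ to $N(v)\setminus\{w\}$. By \eqref{eq:schur}, applied to $H^{\{v\}}$, the matrix $M'$ is the Schur complement of $(M_v)_{ww}$ in $M_v$. So \eqref{eq:diag} yields
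\[
y(v,w)^{-1}=\rho-\sum_{a\in N(v)\setminus\{w\}}y(a,v)+o(1).
\]
Summing over $w$ we find
\[
\sum_{w\in N(v)}\big(y(v,w)^{-1}+q\,y(w,v)\big)=d\rho+o(1).
\]
Now sum over the typical $v$. All terms are positive, so we may discard those with $w$ not typical. With $f(y)=y^{-1}+qy$ this gives
\[
\sum f\big(y(v,w)\big)\leq dn\rho+o(n),
\]
where the sum is over the $dn-o(n)$ ordered pairs of adjacent typical vertices. The function $f$ is strictly convex on $(0,\infty)$, with minimum $\rho$ at $q^{-1/2}$. Hence $y(v,w)=q^{-1/2}+o(1)$ for all but $o(n)$ adjacent pairs. So $M_v\approx q^{-1/2}I$ for all but $o(n)$ vertices $v$, and the lemma follows from \eqref{eq:block}.
\end{proof}

\subsection{Three signings and the insertion of digons}

\begin{proof}[Proof of Proposition~\ref{prop:graphs}]
Put $n=N-4t$ and $m=2(d-2)t$. Choose $\delta>0$ with
\begin{equation}\label{eq:delta}
(d-2)\delta<q^{1/2}+q^{-1/2}-2 .
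\end{equation}
Call $B$ \emph{stable} if $\mathcal G(B)$ and the conclusion of Lemma~\ref{lem:stable} hold.

With probability $1-o(1)$, stability of $A$ implies that $X-W$ is connected. Indeed, fix $r>dm/(d-\rho)$. The expected number of cycles of any bounded length in $X$ is bounded \cite{Wor}. So with probability $1-o(1)$ the balls of radius $r$ about the $w_i$ are disjoint trees. If $A$ is stable then $X$ is connected, so each component of $X-W$ meets $\partial W$ and has at least $r$ vertices. Its average degree is then at least $d-dm/r>\rho$, so it contributes a negative eigenvalue to $(\rho-A)^W$. But this matrix has only one negative eigenvalue.

Let $\mathcal A$ be the event that $A$ and $-A$ are stable and $X-W$ is connected. It depends only on $(X,W)$. Let $\mathcal B$ be the event that $A_s$ and $-A_s$ are stable. Given $\kappa>0$, Theorem~\ref{thm:TW}, the continuity of $F_1$ and Lemma~\ref{lem:stable} show that for small $\varepsilon$ and large $n$
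\[
\PP(\mathcal A)\geq\tau^2-\kappa,\qquad \PP(\mathcal B^c)\leq2(1-\tau)+\kappa .
\]
By Markov's inequality, the pairs $(X,W)$ with $\PP(\mathcal B^c\mid X,W)\geq1/2$ have probability at most $4(1-\tau)+2\kappa$. By \eqref{eq:tau} this is less than $\PP(\mathcal A)$ when $\kappa$ is small. So we can fix $(X,W)$ in $\mathcal A$ such that the set $R$ of signings satisfying $\mathcal B$ contains more than half of all signings. Pick $s_+\in R$. The sets $R$ and $s_+R$ must meet, so there is $s_-\in R$ with $s_+s_-\in R$.

Form $Y$ from $X-W$ by adding $dt$ disjoint digons on $2dt$ new vertices. Join each new vertex to $d-2$ vertices of $\partial W$, using each of the $dm=2dt(d-2)$ vertices of $\partial W$ once. Then $Y$ is $d$-regular, has $n-m+2dt=N$ vertices, and satisfies (i). Restrict $s_\pm$ to $X-W$ and extend them by $1$ to $Y$.

Let $B$ be a stable matrix of $X$, and let $B'$ be any signed adjacency matrix of $Y$ which restricts to $B^W$ on $X-W$. Then
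\[
\rho-B'=\begin{pmatrix}H^W&-C^{\mathsf T}\\-C&\rho-B_0\end{pmatrix},
\]
where $\|B_0\|\leq2$, the rows of $C$ are supported on $\partial W$, and $CC^{\mathsf T}=(d-2)I$. The Schur complement of $H^W$ is therefore at least
\[
\rho-2-(d-2)(q^{-1/2}+\delta)=q^{1/2}+q^{-1/2}-2-(d-2)\delta,
\]
which is positive by \eqref{eq:delta}. So $\rho-B'$ is invertible and $\nu(\rho-B')=\nu(\rho-B)$. This number is $1$ for $B=A$ and $0$ in the other cases. Taking $B=\pm A$ proves (ii). Taking $B=\pm A_s$ with $s\in\{s_+,s_-,s_+s_-\}$ proves (iii).
\end{proof}

\section{Construction of the cube complexes}\label{sec:complexes}

\subsection{Decorated cubes}
For each colour $j$, let $Y_j$ with signings $s_{j,+},s_{j,-}$ be given by Proposition~\ref{prop:graphs} for $d=d_j$, $t=2$ and $N=n_j$. It has at least six digons. For each $j<k$ we \emph{mark} two digons $E_j^1,E_j^2$ of $Y_j$ and two digons $F_{j+1}^1,F_{j+1}^2$ of $Y_{j+1}$, no digon being marked twice. We say that $E_j^1,E_j^2$ \emph{face} colour $j+1$, and that $F_{j+1}^1,F_{j+1}^2$ face colour $j$. Draw arrows
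\begin{equation}\label{eq:arrows}
E_j^1\to F_{j+1}^1\to E_j^2\to F_{j+1}^2\to E_j^1 .
\end{equation}
Label the two edges of each marked digon by the \emph{bits} $0,1\in\F_2$. Let $\overline Y_j$ be the graph obtained from $Y_j$ by identifying the two edges of each marked digon.

Define $\F_2$-valued functions $\alpha_{j,j\pm1}$ on the edges of $Y_j$ by $(-1)^{\alpha_{j,j\pm1}}=s_{j,\pm}$ outside the digons, and by $0$ on all digons. If $D$ is a marked digon of $Y_i$ facing colour $j$, and $e$ is an edge of $Y_j$, put
\[
c(e,D)=\begin{cases}\text{the bit of }e&\text{if $e$ lies in a digon $D'$ with }D'\to D,\\ \alpha_{j,i}(e)&\text{otherwise.}\end{cases}
\]
If $e$ has a colour that $D$ does not face, put $c(e,D)=0$.

\begin{definition}\label{def:decoration}
Let $Q$ be a cube of $\overline Y_1\times\dots\times\overline Y_k$. A \emph{decoration} of $Q$ assigns a bit to each edge of $Q$ lying over a marked digon, so that every edge of $Q$ now determines an edge of some $Y_j$. We require the following in each square of $Q$: if two opposite sides lie over a marked digon $D$, and $e$ is either of the other two sides, then their bits differ by $c(e,D)$.
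\end{definition}

\begin{lemma}\label{lem:corner}
Every choice of bits on the edges at one vertex of $Q$ extends to a unique decoration of $Q$.
\end{lemma}

\begin{proof}
Let $D$ be a marked digon which is a factor of $Q$, and let $j$ be the colour that it faces. The bits over $D$ must be constant in all directions other than $j$. If $Q$ has no factor of colour $j$, they are constant. Otherwise let $\bar e$ be that factor.

If $\bar e$ is not a marked digon pointing to $D$, then $c(e,D)$ has the same value for all lifts $e$ of $\bar e$. The bits over $D$ change by this value in direction $j$, which determines them.

Suppose that $\bar e$ is a marked digon $D'$ with $D'\to D$. Then $D'$ faces the colour of $D$, and \eqref{eq:arrows} has no arrow $D\to D'$. So $c(\cdot,D')$ vanishes on $D$, and by the previous case the bits over $D'$ are constant on $Q$. The bits over $D$ change by this constant in direction $j$.

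Thus all bits are determined, and the assignment just described satisfies Definition~\ref{def:decoration}.
\end{proof}

Let $\X$ be the complex with one cube for each decorated cube, faces being given by restriction. Its $1$-skeleton is the Cartesian product of the graphs $Y_j$. By Lemma~\ref{lem:corner} it is $(d_1,\dots,d_k)$-regular.

\subsection{The spectra}

\begin{proposition}\label{prop:ramanujan}
Every graph $\Gr_{j,I}(\X)$ is Ramanujan and is a cover of $Y_j$.
\end{proposition}

\begin{proof}
Fix an $I$-cube $Q$ of $\prod_{i\neq j}\overline Y_i$ and a vertex $z$ of $Q$. Let $D_i$, for $i\in J\subseteq I$, be the factors of $Q$ which are marked digons. For a vertex $y$ of $Y_j$, Lemma~\ref{lem:corner} parametrises the cubes of $\X$ over $Q\times\{y\}$ by their bits $b\in\F_2^J$ at $(z,y)$.

Let $e$ be an edge of $Y_j$ from $y$ to $y'$. There is exactly one $(I\cup\{j\})$-cube whose corner at $(z,y)$ consists of $b$ and $e$. Its opposite $I$-face lies over $Q\times\{y'\}$ and has bits $b+c(e)$, where $c(e)=(c(e,D_i))_{i\in J}$. So $\Gr_{j,I}(\X)$ is the disjoint union, over all $Q$, of the covers of $Y_j$ defined by these maps $c$.

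A coordinate of $c$ vanishes identically unless $D_i$ faces colour $j$. In that case $i=j\pm1$, and the coordinate equals $\alpha_{j,j\pm1}$ outside the digons. So for each linear form $\ell$, the signing $(-1)^{\ell\circ c}$ either is identically $1$, or agrees outside the digons with one of $s_{j,+}$, $s_{j,-}$ and $s_{j,+}s_{j,-}$. Parts (ii) and (iii) of Proposition~\ref{prop:graphs} now bound the whole spectrum.
\end{proof}

\subsection{Irreducibility}

\begin{lemma}\label{lem:holonomy}
For each $j<k$ and each vertex $x$ of $\X$ there is a closed path of colour $j$ at $x$ whose holonomy in colour $j+1$ has infinite order.
\end{lemma}

\begin{proof}
We drop the subscripts from the digons in \eqref{eq:arrows}. By Proposition~\ref{prop:graphs}(i) there is a closed path $h$ of colour $j$ at $x$ which crosses $E^1$ once, then $E^2$ once, and no other digon. Choose a closed path $p$ of colour $j+1$ in the same way for $F^1,F^2$.

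Consider the infinite paths of colour $j+1$ that have the same image in $\overline Y_{j+1}$ as $ppp\cdots$. Given its starting vertex, such a path is described by the bits $u_0,v_0,u_1,v_1,\dots$ with which it crosses $F^1,F^2,F^1,F^2,\dots$. Put $U=\sum u_rz^r$ and $V=\sum v_rz^r$ in $\F_2[[z]]$.

Sliding along an edge of $h$ outside the digons translates $(U,V)$ by a constant. Now slide along the edge in $E^1$, building the strip of squares one at a time. Since $F^2\to E^1\to F^1$, the bit of the edge over $E^1$ increases by $v_r$ at the $r$th crossing of $F^2$, and its current value is added to $u_r$ at the $r$th crossing of $F^1$. All other changes are independent of $(U,V)$. So this slide is an affine map with linear part
\[
(U,V)\mapsto\Big(U+\frac z{1+z}V,\ V\Big).
\]
In the same way $F^1\to E^2\to F^2$ shows that sliding along $E^2$ is affine with linear part
\[
(U,V)\mapsto\Big(U,\ V+\frac1{1+z}U\Big).
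\]
Hence the holonomy of $h$ is affine, and its linear part is a matrix over $\F_2[[z]]$ with trace $z/(1+z)^2$. A matrix of finite order has trace algebraic over $\F_2$, and this trace is not.
\end{proof}

\begin{proposition}\label{prop:irreducible}
The complex $\X$ is irreducible, and $\pi_1(\X)$ is not residually finite.
\end{proposition}

\begin{proof}
Suppose that a finite cover splits as a product. Then two consecutive colours $j,j+1$ belong to different factors. Some positive power of the path $h$ in Lemma~\ref{lem:holonomy} lifts to a closed path in the cover. In a product such a path has trivial holonomy in the colours of the other factor. This contradicts the lemma.

For the second claim let $\Gamma$ be the fundamental group at $x$ of the subcomplex with colours $1$ and $2$. It is a finitely generated subgroup of $\pi_1(\X)$ acting freely and cocompactly on $T_1\times T_2$. The closed paths of colour $1$ at $x$ form a subgroup $L$, which is the stabiliser of a vertex of $T_2$.

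Let $K$ be the group of closed paths of colour $2$ at $x$ which avoid the digons and along which $\alpha_{2,1}$ sums to $0$. It has index at most two in the fundamental group of a connected graph with more edges than vertices. So it is a non-abelian free group, and it acts freely on $T_2$. In the rectangle spanned by an element of $L$ and an element of $K$, opposite sides are equal. Hence $L$ lies in the centraliser $Z$ of $K$ in $\Gamma$.

The group $Z$ preserves the oriented axes in $T_2$ of two non-commuting elements of $K$. The projection of one axis to the other is bounded, so $Z$ fixes a vertex of $T_2$. All vertex stabilisers of $T_2$ in $\Gamma$ are commensurable. Therefore $L$ has finite index in $Z$, and $Z$ is commensurated by $\Gamma$.

If $\Gamma$ were residually finite, the centraliser $Z$ would be closed in the profinite topology. By a theorem of Caprace, Kropholler, Reid and Wilson \cite{CKRW}, a profinitely closed commensurated subgroup of a finitely generated group has a subgroup of finite index which is normal in the whole group. Such a subgroup of $Z$ fixes a $\Gamma$-orbit of vertices of $T_2$, and hence fixes its convex hull, which is $T_2$. Then $L$ acts on $T_2$ through a finite group, contrary to Lemma~\ref{lem:holonomy}.
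\end{proof}

\section{Applications to higher rank graphs}\label{sec:applications}

\subsection{Arbitrary degrees}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Parts (a)--(c) follow from Propositions~\ref{prop:ramanujan} and~\ref{prop:irreducible}, since each $Y_j$ is connected. The $k$-graph $\Lambda(\X)$ is Ramanujan by the case $I=\emptyset$ of (a). It is strongly connected because $\X$ is connected and both orientations of each edge occur.

For aperiodicity, lift an infinite path $\omega$ to the universal cover. Infinite paths based at a given vertex correspond in this way to $k$-tuples of infinite walks in the trees $T_j$. Let $\beta_j(\omega)\in\{0,1\}^{\N}$ record the times at which the $j$th walk backtracks. This sequence is independent of the lift and can be prescribed arbitrarily. Moreover $\beta_j(\sigma^p\omega)$ is $\beta_j(\omega)$ shifted by $p_j$. If no $\beta_j(\omega)$ is eventually periodic, then all shifts of $\omega$ are distinct. This proves (d).

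Finally let $\X^+$ be the cover with vertices $(x,\pi)$, $\pi\in\F_2^k$, in which an edge of colour $j$ changes the $j$th coordinate of $\pi$. It has parities. It is connected because no $Y_j$ is bipartite. The graph $\Gr_{j,I}(\X^+)$ is a disjoint union of copies of the bipartite double cover of $\Gr_{j,I}(\X)$, so (a) holds. Properties (b) and (c) pass to finite covers, and the proof of (d) is unchanged.
\end{proof}

\subsection{Equal degrees and connected colours}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $Y$ from Proposition~\ref{prop:graphs} with $t=k$ and $N=n$. Choose $k$ of its digons $D_1,\dots,D_k$, and label the two edges of each by bits. For every colour $i$, take a copy $(e,i)$ of each oriented edge $e$ of $Y$. For $i\neq j$ put
\[
\phi\big((e,i)(f,j)\big)=(e',j)(f',i).
\]
Here $e'=e$ and $f'=f$, unless $e$ and $f$ both lie in a digon $D_r$ with $r\in\{i,j\}$. In that case $e',f'$ have the same origins and termini as $e,f$, but the two bits are exchanged. Condition (F1) is clear.

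To check (F2), consider a path $efg$ with distinct colours $i,j,l$. Its sequence of vertices never changes, and both sides of (F2) reverse the colours. So it suffices to compare bits.

\smallskip
\noindent\emph{Case 1: no two consecutive edges lie in the same $D_r$.} No bit changes.

\smallskip
\noindent\emph{Case 2: $e,f$ lie in $D_r$ and $g$ does not.} Only $\phi_{12}$ can exchange bits. On one side of (F2) it acts with the colour pairs $\{i,j\}$ and $\{j,l\}$, and on the other side with $\{i,l\}$. An even number of these three pairs contain $r$, so the two sides agree. The case where $f,g$ lie in $D_r$ and $e$ does not is symmetric.

\smallskip
\noindent\emph{Case 3: all three edges lie in $D_r$.} If $r\notin\{i,j,l\}$, no bit changes. Otherwise the bit of the edge of colour $r$ moves with that colour, and the other two bits keep their order. So again the two sides agree.

\smallskip
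We obtain a $k$-graph in which every coordinate matrix is the adjacency matrix of $Y$. It is strongly connected and has the stated spectrum.

Let $v$ be a vertex, let $p\neq p'$ in $\N^k$, and choose $r$ with $p_r\neq p'_r$. In an infinite path $\omega$ contained in $D_r$, the bit of the edge of colour $r$ at position $a\in\N^k$ depends only on $a_r$. The resulting sequence of bits can be prescribed arbitrarily. If it is not eventually periodic, then $\sigma^p\omega\neq\sigma^{p'}\omega$. Let $\mu$ be a finite path leading from $v$ to the base vertex of $\omega$. Shifts commute and $\omega$ is a shift of $\mu\omega$, so $\sigma^p(\mu\omega)\neq\sigma^{p'}(\mu\omega)$. Hence the $k$-graph is aperiodic.
\end{proof}

The $k$-graphs in both theorems are cofinal and aperiodic, so their $C^*$-algebras are simple by \cite[Proposition 4.8]{KP}.

\begin{remark}\label{rem:open}
In the arithmetic complexes of \cite{JL} the graphs $\Gr_{j,I}$ are connected, whereas the graphs $\Gr_{j,\emptyset}$ of our complexes are not. The $k$-graphs of Theorem~\ref{thm:B} have connected colours, but they have equal degrees and are not built from cube complexes. We do not know whether infinite families of Ramanujan cube complexes with connected colours exist when some $d_j-1$ is not a prime power. We also do not know whether the double edges in Theorem~\ref{thm:A} can be avoided.
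\end{remark}

\end{document}
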